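# Rigidity and Multiplicity of de Sitter Solutions in the Cascading DGP Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which bulk geometries can carry a de Sitter brane of pure tension in the reflection-symmetric thin limit of the 6D Cascading DGP model. For all deficit angles outside a countable set, we prove that an analytic bulk is a double Wick rotated Schwarzschild geometry near the brane. No homogeneity, isotropy, diagonality or condition at infinity is assumed. For the diagonal configurations studied previously, the conclusion holds at every angle. Decay of the curvature at infinity does not force the Schwarzschild mass to vanish, which settles an open uniqueness question in the negative. We classify the regular solutions with this bulk, find their exact range of Hubble factors, and identify the conditions which select a flat bulk. In particular, self-acceleration is possible for all values of the crossover scales. We also obtain a closed Friedmann equation for cosmologies with constant deficit angle.

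## 1. Introduction

Quantum fields are expected to contribute far more vacuum energy than the curvature of the universe suggests [1]. One response is to weaken the effect of vacuum energy on four-dimensional geometry, an idea known as degravitation [2]. Branes of codimension two are natural candidates, because their tension can be absorbed by a deficit angle. The Cascading DGP model [3] combines this feature with the induced gravity mechanism of Ref. [4], by placing our universe inside a codimension-1 brane in six dimensions. Its non-perturbative thin limit was derived by Sbisà [5].

Exact studies of the model have usually prescribed the bulk geometry. Minamitsuji found self-accelerating solutions in a flat bulk [6]. Moyassari and Minamitsuji obtained flat-bulk cosmologies by adding tuned matter on the codimension-1 brane [7]. The related intersecting branes of Ref. [8] live in a maximally symmetric bulk, while Ref. [9] works with a five-dimensional effective theory.

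In Ref. [10], Sbisà recovered the solutions of Ref. [6] by solving one of the bulk equations. That analysis assumes a homogeneous, isotropic and diagonal bulk whose warp factor is independent of time, and requires the curvature to decay at infinity. It leaves open whether the time independence can be justified, and whether the resulting solution is unique.

We answer both questions. We derive the form of the bulk from the field equations, for generic deficit angle without the hypotheses just listed. The bulk has one free parameter, which the decay of the curvature does not fix. We then determine all regular solutions of this form, for arbitrary tension.

The closest precedent for the global analysis is due to Izumi and Shiromizu [11], who studied DGP branes and their junctions in Witten's five-dimensional bubble geometry [12]. Our "bubble" family is the six-dimensional analogue of their one- and two-brane solutions, with induced gravity added at the junction. Our "corrugated" family has no counterpart there.

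## 2. The 6D Cascading DGP Model

The bulk is bounded by a codimension-1 brane $\mathcal C_1$, across which it is doubled. This brane has a ridge along the codimension-2 brane $\mathcal C_2$. We mark quantities on $\mathcal C_1$ with a tilde and those on $\mathcal C_2$ with a bar. The equations of the thin limit are [5]

$$G_{AB}=0, \tag{1}$$

$$2M_6^4(\tilde K_{ab}-\tilde K\tilde g_{ab})+M_5^3\tilde G_{ab}=0, \tag{2}$$

$$-M_6^4\Delta\,\bar g_{\mu\nu}+2M_5^3(\bar K_{\mu\nu}-\bar K\bar g_{\mu\nu})+M_4^2\bar G_{\mu\nu}=\bar T_{\mu\nu}, \tag{3}$$

where $\Delta\in(-2\pi,2\pi)$ is the local deficit angle. The bulk metric extends smoothly across the ridge, and each half of $\mathcal C_1$ is smooth up to it. We call a solution *analytic* if the metric and both halves extend real-analytically across the ridge. We take $\mathcal C_2$ connected.

Besides the crossover scales $m_5=M_5^3/M_4^2$ and $m_6=M_6^4/M_5^3$, we use

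$$\alpha=\frac{4m_6}{3},\qquad \theta=\frac{\Delta}{4},\qquad \beta=\frac\pi2-\theta .$$

Let $\mathbf n$ be the unit normal of $\mathcal C_1$ pointing into the bulk, and set $K_{ab}=\nabla_a\mathbf n_b=-\tilde K_{ab}$. Reversing the trace turns Equation (2) into

$$E_{ab}\equiv\tilde R_{ab}-\frac\alpha2\,(3K_{ab}+K\tilde g_{ab})=0 . \tag{4}$$

## 3. De Sitter Solutions

The self-accelerating solutions of Refs. [6,10] have $\bar T_{\mu\nu}=0$ and a Hubble factor obeying

$$\frac{H}{2m_5}-\sqrt{1-\frac{\alpha^2}{H^2}}+\frac{\alpha}{2H}\arctan\sqrt{\frac{H^2}{\alpha^2}-1}=0 . \tag{5}$$

This equation has two roots $H_-<H_+$ when $m_6/m_5$ is below a critical value close to $0.47$, and none above it [6]. We now set up the problem for a general bulk.

### 3.1. Symmetry and Gauge Choice

Our only symmetry hypothesis is a reflection which exchanges the two halves of $\mathcal C_1$. Its fixed hypersurface $\Sigma$ meets $\mathcal C_1$ along $\mathcal C_2$.

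#### 3.1.1. The Bulk

Following Ref. [10], we take Gaussian coordinates normal to $\Sigma$ and, within $\Sigma$, normal to $\mathcal C_2$:

$$ds^2=dy^2+q_{IJ}\,dx^Idx^J,\qquad q\big|_{y=0}=dz^2+\gamma_{\mu\nu}(z,x)\,dx^\mu dx^\nu . \tag{6}$$

Here $x^I=(z,x^\mu)$, the metric $q$ is even in $y$, and $\partial_z$ points into the bulk. We write

$$\gamma_{\mu\nu}=\bar g_{\mu\nu}+2zP_{\mu\nu}+\sum_{n\ge2}z^n\gamma^{(n)}_{\mu\nu},\qquad P=\bar g^{\mu\nu}P_{\mu\nu}.$$

The *order* of a term is its total degree in $(y,z)$, and $O(n)$ denotes terms of order at least $n$.

#### 3.1.2. The Branes

It suffices to consider the half of $\mathcal C_1$ with $y\ge0$. Define rotated coordinates by

$$y=\zeta\cos\theta-\sigma\sin\theta,\qquad z=\zeta\sin\theta+\sigma\cos\theta .$$

This half is then a graph $\sigma=\xi(\zeta,x)$, with Taylor series $\xi=\sum_{n\ge2}\xi^{(n)}(x)\,\zeta^n$. On its tangent ray $\sigma=0$ we have $z+iy=\zeta e^{i\beta}$. At the ridge,

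$$K_{\mu\nu}=\cos\theta\,P_{\mu\nu},\qquad K_{\zeta\mu}=-\partial_\mu\theta,\qquad \bar K_{\mu\nu}=-\sin\theta\,P_{\mu\nu}.$$

### 3.2. Degrees of Freedom and Constraints

In terms of the data $(\bar g_{\mu\nu},P_{\mu\nu},\theta)$, Equation (3) reads

$$\bar T_{\mu\nu}=M_4^2\bar G_{\mu\nu}-4M_6^4\theta\,\bar g_{\mu\nu}-2M_5^3\sin\theta\,(P_{\mu\nu}-P\bar g_{\mu\nu}). \tag{7}$$

By the Gauss and Codazzi relations for $\mathcal C_2\subset\mathcal C_1$, the $\zeta\zeta$ and $\zeta\mu$ components of Equation (2) at the ridge are

$$\bar R=\sin^2\!\theta\,(P^2-P_{\mu\nu}P^{\mu\nu})+3\alpha\cos\theta\,P, \tag{8}$$

$$\bar\nabla^\nu\big[\sin\theta\,(P_{\mu\nu}-P\bar g_{\mu\nu})\big]=-\tfrac32\alpha\,\partial_\mu\theta . \tag{9}$$

Given Equation (7), the last relation is equivalent to the conservation of $\bar T_{\mu\nu}$, because $4M_6^4=3\alpha M_5^3$.

Suppose now that

$$\bar T_{\mu\nu}=-\lambda\bar g_{\mu\nu},\qquad \bar R_{\mu\nu}=3H^2\bar g_{\mu\nu}, \tag{10}$$

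with constants $\lambda$ and $H>0$. Wherever $\theta\ne0$, Equation (7) forces $P_{\mu\nu}=p\,\bar g_{\mu\nu}$. The function $p$ is called $\pi$ in Ref. [10]. Equations (7) and (8) become

$$\lambda=3M_4^2H^2+4M_6^4\theta-6M_5^3\,p\sin\theta,\qquad H^2=p^2\sin^2\!\theta+\alpha p\cos\theta . \tag{11}$$

The first relation makes $s=p\sin\theta$ a non-constant affine function of $\theta$. The second then makes $\theta$ a zero of $(H^2-s^2)\sin\theta-\alpha s\cos\theta$, an entire function which does not vanish identically. The continuous function $\theta$ therefore takes finitely many values, so *the deficit angle is constant*. If it is non-zero, $p$ is constant too.

One more restriction holds whenever $P_{\mu\nu}=p\,\bar g_{\mu\nu}$ and $\theta$ is constant. Put $k=p\cos\theta$ and $\kappa=K_{\zeta\zeta}$. The Gauss relation in a vacuum bulk gives $\tilde R=12k^2+8k\kappa$, while Equation (4) gives $\tilde R=4\alpha(4k+\kappa)$. Hence

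$$(2k-\alpha)\,\kappa=k\,(4\alpha-3k). \tag{12}$$

It follows that $k\ne\alpha/2$. Equation (11) also shows that $p\neq0$, and so $k\neq 0$.

### 3.3. Curved Bulk Configurations

Every solution of Equation (11) with $k\ne\alpha/2$ is realized by an exact local solution. To construct it, take a warped product $g_2+r^2\hat g$, where $g_2$ and $r$ live on a transverse surface $S$ and $\hat g=H^2\bar g$. Equation (1) becomes

$$r\,\mathrm{Ric}(g_2)=4\nabla\nabla r,\qquad r\nabla^2r+3|\nabla r|^2=3 .$$

We apply the usual Birkhoff argument (see, for example, Ref. [13]). The Hessian of $r$ is pure trace, so it equals $\frac{3}{2r}(1-|\nabla r|^2)\,g_2$. Consequently $\mu=r^3(1-|\nabla r|^2)$ is constant, and $\nabla r$ rotated by a right angle is a Killing vector. Wherever $\nabla r\ne0$,

$$ds^2=\frac{dr^2}{f}+f\,d\chi^2+r^2\hat g_{\mu\nu}dx^\mu dx^\nu,\qquad f=1-\frac{\mu}{r^3}. \tag{13}$$

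This metric solves Equation (1) for every $\mu$. When $\hat g$ is de Sitter, its curvature components in an adapted orthonormal frame are constant multiples of $\mu/r^5$, and the Kretschmann scalar is $240\mu^2/r^{10}$.

Let $\mathcal C_1$ be described by a curve in $S$, with primes denoting derivatives along its arc length $\tau$. Its principal curvatures are $k=\mathbf n(r)/r$, with multiplicity four, and the geodesic curvature $\kappa$. The expression for the Hessian gives

$$r'^2+k^2r^2=f,\qquad (kr)'=\kappa r',\qquad r''=\frac{3\mu}{2r^4}-\kappa kr . \tag{14}$$

The Israel conditions are

$$r'^2=1-\alpha kr^2,\qquad r''=-\frac\alpha2\,(k+\kappa)\,r . \tag{15}$$

By Equation (14), they are equivalent to Equation (12) together with

$$r^5k(\alpha-k)=\mu . \tag{16}$$

Moreover, Equations (12) and (14) imply that the left side of Equation (16) is constant along the curve.

Now let $(H,p,\theta)$ solve Equation (11) with $k\neq\alpha/2$. Choose

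$$\mu=\frac{H^2-p^2}{H^5}, \tag{17}$$

place $\Sigma$ at $\chi=0$ and the ridge at $r=1/H$, and orient $z$ so that $\partial_zr=p/H$ there. Start a curve in the direction $\cos\theta\,\partial_y+\sin\theta\,\partial_z$, with geodesic curvature prescribed by Equation (12). This is a regular analytic initial value problem. Equation (16) holds initially by Equation (11), and hence along the curve. Adding the mirror image gives an analytic solution of Equations (1)–(3), which we call the *warped solution* with data $(H,p,\theta)$.

## 4. The Role of the Bulk Equations

We next show that these solutions are forced. The argument uses the $\mu\nu$ Israel conditions, which were not needed in Ref. [10]. Combined with the reflection symmetry, they determine the bulk as well as the position of $\mathcal C_1$.

### 4.1. Initial Value Analysis

In this subsection the source is arbitrary and $\theta$ is constant. We work with formal power series in the transverse coordinates, whose coefficients are smooth in $x^\mu$. The construction resembles the Campbell–Magaard embedding [14]. Formal expansions of Einstein metrics at a corner, with different boundary conditions, appear in Ref. [15].

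Consider first the bulk. The equations $R_{IJ}=0$ express $\partial_y^2q$ through terms with fewer $y$ derivatives. They determine a unique even series $q$ from $\gamma$, and its terms of order $n$ involve only the terms of $\gamma$ up to order $n$. By the Bianchi identity, the remaining equations hold if they hold on $\Sigma$. There $G_{yI}$ vanishes by parity, and $G_{yy}=0$ says that $\Sigma$ has zero scalar curvature.

The only second $z$ derivatives in this scalar curvature are $-\gamma^{\mu\nu}\partial_z^2\gamma_{\mu\nu}$. Its vanishing therefore fixes the trace of each $\gamma^{(n)}$ in terms of lower coefficients, and leaves the traceless parts free.

Change the traceless part of $\gamma^{(n)}$ by $c_{\mu\nu}(x)$, keeping the lower coefficients fixed. The metric changes by $h_{AB}+O(n+1)$, where $h$ is homogeneous of order $n$. At order $n-2$, only terms with two transverse derivatives of $h$ affect the Ricci tensor. The equations $R_{IJ}=0$ give

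$$(\partial_y^2+\partial_z^2)h_{\mu\nu}=0,\qquad \partial_y^2h_{z\mu}=0,\qquad \partial_y^2h_{zz}+\partial_z^2h^\mu{}_\mu=0 .$$

With the parity and gauge conditions, their solution is

$$h_{\mu\nu}=c_{\mu\nu}\,\mathrm{Re}\,(z+iy)^n,\qquad h_{z\mu}=h_{zz}=0 . \tag{18}$$

Consider next the brane. Let the metric change by any $h_{AB}+O(n+1)$ of order $n\ge2$, and let $\xi$ change by $\eta(x)\zeta^n+O(n+1)$. All components of the induced metric change by $O(n)$, and

$$\delta\tilde g_{\mu\nu}=h_{\mu\nu}\big|_{\sigma=0}+2\cos\theta\,P_{\mu\nu}\,\eta\,\zeta^n+O(n+1).$$

Up to $O(n-1)$ we have $\delta\tilde R_{\mu\nu}=-\frac12\partial_\zeta^2\delta\tilde g_{\mu\nu}$, $\delta K_{\mu\nu}=0$ and $\delta K=-\partial_\zeta^2(\eta\zeta^n)$. Thus

$$\delta E_{\mu\nu}=-\frac12\,\partial_\zeta^2\Big[h_{\mu\nu}\big|_{\sigma=0}+(2\cos\theta\,P_{\mu\nu}-\alpha\bar g_{\mu\nu})\,\eta\,\zeta^n\Big]+O(n-1). \tag{19}$$

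This holds for finite changes, since terms non-linear in $(h,\eta)$ are of higher order.

For $h$ as in Equation (18), the bracket equals $\zeta^n$ times

$$\cos(n\beta)\,c_{\mu\nu}+(2\cos\theta\,P_{\mu\nu}-\alpha\bar g_{\mu\nu})\,\eta . \tag{20}$$

If $P\cos\theta\ne2\alpha$, the trace of this tensor determines $\eta$. If also $\cos n\beta\ne0$, its traceless part determines $c_{\mu\nu}$. We call $\Delta$ *non-resonant* when

$$\cos\frac{n(2\pi-\Delta)}{4}\ne0\qquad\text{for all integers } n\ge2 .$$

This holds in particular when $\Delta/\pi$ is irrational, and it excludes $\Delta=0$.

Under these two conditions, Equation (20) is a bijection from pairs $(c_{\mu\nu},\eta)$ to symmetric tensors. By induction on $n$, there is exactly one formal vacuum metric and one formal embedding for which $E_{\mu\nu}=0$.

It remains to check $E_{\zeta\zeta}$ and $E_{\zeta\mu}$, which vanish at the ridge by Equations (8) and (9). The tensor $E_{ab}-\frac12E^c{}_c\,\tilde g_{ab}$ is divergence-free, by the Bianchi identity on $\mathcal C_1$ and the Codazzi relation in the vacuum bulk. If $E_{ab}=O(j)$ with $j\ge1$, this gives $\partial_\zeta E_{\zeta\zeta}=O(j)$ and $\partial_\zeta E_{\zeta\mu}=O(j)$, so that $E_{ab}=O(j+1)$. Hence $E_{ab}$ vanishes to all orders, and we have proved the following.

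**Result 1.** *Let $\Delta$ be constant and non-resonant, and let smooth data on $\mathcal C_2$ satisfy Equations (7)–(9), with $P\cos\theta\ne2\alpha$ everywhere. In the gauge of Section 3.1, Equations (1)–(3) have exactly one formal power series solution with these data. In particular, they have at most one analytic solution near $\mathcal C_2$.*

### 4.2. Diagonal Solutions

We now adopt the setting of Ref. [10], in which the resonant angles can be treated as well. The configuration is spatially homogeneous and isotropic, with

$$\gamma_{\mu\nu}dx^\mu dx^\nu=-N^2dt^2+A^2d\vec x^{\,2},\qquad a(t)=A(t,0),$$

and the diagonality condition on $\Sigma$ is $N=\dot A/\dot a$. The vanishing of the scalar curvature of $\Sigma$ then reads

$$\frac{(\partial_zA)^2}{A^2}+\frac{\partial_zA\,\partial_zN}{AN}+\frac{\partial_z^2A}{A}+\frac{\partial_z^2N}{3N}-\frac{\dot a^2}{A^2}-\frac{\ddot a}{AN}=0 .$$

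After multiplication by $3A^3\dot A$, the left side is the time derivative of

$$A^3\partial_z^2A+\tfrac32A^2\big[(\partial_zA)^2-\dot a^2\big].$$

This quantity is therefore a function $Q(z)$, analogous to the dark radiation constant of five-dimensional brane cosmology [16].

Assume Equation (10), with $a=e^{Ht}$ and $p=\partial_zA(t,0)/a$ constant. Then $P_{\mu\nu}=p\,\bar g_{\mu\nu}$ even if $\Delta=0$, so Equations (11) and (12) hold. With $\mathcal A=A/a$ and $\varepsilon=a^{-4}$, we get

$$\mathcal A^3\partial_z^2\mathcal A+\tfrac32\mathcal A^2\big[(\partial_z\mathcal A)^2-H^2\big]=\varepsilon\,Q(z),\qquad \mathcal A|_{z=0}=1,\quad \partial_z\mathcal A|_{z=0}=p . \tag{21}$$

The time independence of $\mathcal A$ assumed in Ref. [10] amounts to $Q=0$. We prove that the Israel conditions force the Taylor series of $Q$ to vanish.

Suppose instead that $Q=n(n-1)\,b\,z^{n-2}+O(n-1)$, with $b\ne0$ and $n\ge2$. Equation (21) gives $\mathcal A=\mathcal A_0+\varepsilon\mathcal A_1+\varepsilon^2\mathcal A_2+\dots$, where

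$$\mathcal A_1=b\,z^n+O(n+1),\qquad \mathcal A_2=-\frac{3(3n-2)}{4(2n-1)}\,b^2z^{2n}+O(2n+1).$$

The second expression follows from $\partial_z^2\mathcal A_2+3\mathcal A_1\partial_z^2\mathcal A_1+\frac32(\partial_z\mathcal A_1)^2=O(2n-1)$. Since $N=\mathcal A_0-3\varepsilon\mathcal A_1-7\varepsilon^2\mathcal A_2+\dots$, the coefficient of $\varepsilon^2$ in $\psi=\ln(N/\mathcal A)$ is

$$\psi_2\big|_\Sigma=d\,z^{2n}+O(2n+1),\qquad d=\frac{10n-8}{2n-1}\,b^2\ne0 . \tag{22}$$

We will show that the junction conditions require $d=0$.

In the coframe $(dt,a\,d\vec x,dy,dz)$, every Taylor coefficient of the bulk metric is a polynomial in $\varepsilon$. Indeed, this is true on $\Sigma$, and the recursion in $y$ preserves it because $\dot\varepsilon=-4H\varepsilon$. The same holds for $\xi$, which is determined by the trace of $E_{\mu\nu}=0$ since $2k\ne\alpha$. We can thus separate the equations by powers of $\varepsilon$. Denote by $(g_j,\xi_j)$ the part of the solution proportional to $\varepsilon^j$. The part $(g_0,\xi_0)$ is the warped solution.

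*Terms linear in $\varepsilon$.* On $\Sigma$, the perturbation $g_1$ is a function of $z$ times the tensor $u^\mu{}_\nu=\varepsilon\,\mathrm{diag}(-3,1,1,1)$. This tensor is transverse and traceless on de Sitter space. Up to a constant factor it is the only homogeneous and isotropic tensor with these properties, so it is an eigentensor of the Lichnerowicz operator.

Such tensors decouple in a warped product [17]: the linearized Ricci tensor of $\phi(y,z)u_{\mu\nu}$ is $u_{\mu\nu}$ times a Laplace-type operator acting on $\phi$. Uniqueness of the recursion in $y$ therefore gives $g_1=\phi\,u$, with $\phi=2b\,\mathrm{Re}(z+iy)^n+O(n+1)$.

By the same decoupling, the contribution of $g_1$ to $E_{\mu\nu}$ is traceless. The trace of Equation (19) then rules out a leading term in $\xi_1$, so $\xi_1=0$. The traceless part requires

$$\cos n\beta=0 . \tag{23}$$

In particular, the part of the induced metric linear in $\varepsilon$ is $O(n+1)$.

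*Terms quadratic in $\varepsilon$.* The data for $g_2$ on $\Sigma$ are $O(2n)$, and its source is quadratic in $g_1$ and hence $O(2n-2)$. Thus $g_2=O(2n)$. Extend $\psi$ off $\Sigma$ using the $tt$ and $xx$ components of the metric.

At order $2n-2$, only terms with two transverse derivatives enter the Einstein equations, and the components of $g_2$ with a $z$ index drop out of $R_{\mu\nu}$. We may therefore use the identity

$$R^t{}_t-R^x{}_x=-W^{-1}\,\nabla_{\!\perp}\!\cdot(W\nabla_{\!\perp}\psi),\qquad W=N\mathcal A^3,\qquad \nabla_{\!\perp}=(\partial_y,\partial_z),$$

valid for the metric $dy^2+dz^2-N^2dt^2+\mathcal A^2d\vec x^{\,2}$ with coefficients depending on $(y,z)$ only. Since $g_1$ is traceless, $W$ has no term linear in $\varepsilon$, and $\psi$ has no term independent of $\varepsilon$. The leading part of $\psi_2$ is thus harmonic, and equals $d\,\mathrm{Re}(z+iy)^{2n}$.

On the brane, the terms quadratic in $g_1$ are $O(2n)$ in $\tilde R_{\mu\nu}$, by the remark after Equation (23), and $O(2n-1)$ in $K_{ab}$. Hence Equation (19) applies to $(g_2,\xi_2)$ through order $2n-2$, with no source. Its trace gives $\xi_2=O(2n)$. Its traceless part says that the part of $(g_2)_{\mu\nu}$ of order $2n$ is pure trace on the ray $\sigma=0$.

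The leading part of $g_1$ vanishes on that ray, so the leading part of $\psi_2$ must vanish there too. This means $d\cos2n\beta=0$. Equation (23) gives $\cos2n\beta=-1$, so $d=0$, contradicting Equation (22).

Therefore $Q$ vanishes to all orders. The Taylor series of $\gamma$, and hence those of the bulk metric and of $\xi$, are those of the warped solution.

### 4.3. Rigidity and Non-Uniqueness

If Equation (10) holds and $\Delta$ is non-resonant, Section 3.2 shows that $P\cos\theta=4k\ne2\alpha$. Result 1 then applies, and Section 3.3 supplies the solution it singles out. Together with Section 4.2, this gives our local result.

**Result 2.** *Consider a reflection-symmetric solution of Equations (1)–(3) which satisfies Equation (10). Its deficit angle is constant. Suppose that either*

1. *$\Delta$ is non-resonant; or*
2. *the configuration is homogeneous, isotropic and diagonal, with $\dot p=0$, as in Ref. [10].*

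*Then it agrees to all orders at $\mathcal C_2$ with a warped solution, whose bulk is given by Equations (13) and (17). If it is analytic, it coincides with that solution near $\mathcal C_2$.*

The mass parameter, however, is not fixed. With $Q=0$, Equation (21) integrates to

$$(\partial_z\mathcal A)^2=H^2+\frac{p^2-H^2}{\mathcal A^3}.$$

For every $p>0$ we have $\partial_z\mathcal A\ge\min(p,H)$, so $\mathcal A\to\infty$ as $z\to\infty$. It follows that $(\partial_z\mathcal A)^2\to H^2$ and $\partial_z^2\mathcal A\to0$. These are the boundary conditions of Ref. [10], which therefore do not imply $p^2=H^2$. Section 5 shows that non-uniqueness persists when global regularity and decay in all directions are required.

### 4.4. Cosmological Solutions

Result 1 also applies to branes with matter. Take a spatially flat cosmology with $H(t)\ne0$, energy density $\rho$ and $P^\mu{}_\nu=\mathrm{diag}(p_t,p,p,p)$. Equation (9) becomes

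$$(\alpha-2p\cos\theta)\,\dot\theta=2\sin\theta\,\big[\dot p-H(p_t-p)\big]. \tag{24}$$

The bracket vanishes for diagonal configurations, so these have $\dot\Delta=0$ wherever $2p\cos\theta\ne\alpha$. Conversely, the bracket vanishes for any constant $\Delta\ne0$.

In the latter case, multiplying Equation (8) by $a^4H/3$ gives

$$\frac{d}{dt}\Big[a^4\big(H^2-p^2\sin^2\!\theta-\alpha p\cos\theta\big)\Big]=0 .$$

Eliminating $p$ with Equation (7), we obtain the closed Friedmann equation

$$H^2=s^2+\alpha s\cot\frac\Delta4+\frac{C}{a^4},\qquad s=\frac{3M_4^2H^2+M_6^4\Delta-\rho}{6M_5^3}, \tag{25}$$

where $C$ is constant. The steps can be reversed for conserved matter. Under the hypotheses of Result 1, each solution of Equation (25) therefore extends uniquely to all orders off the brane. We do not claim that this series converges in general.

As a check, take $C=0$ and the branch with $s\to0$ as $H\to0$. Then

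$$\rho-M_6^4\Delta=3M_4^2H^2\Big(1-\frac{3m_5}{2m_6}\tan\frac\Delta4\Big)+O(H^4).$$

The factor in parentheses changes sign at the tension $4M_6^4\arctan(2m_6/3m_5)$. This is the critical tension found perturbatively in Ref. [18].

## 5. Global de Sitter Solutions

### 5.1. Regular Configurations

We now take $\hat g$ to be de Sitter space and the warped form to hold everywhere. We call a reflection-symmetric solution *regular* if the following conditions hold:

- The transverse surface $S$ is complete and homeomorphic to a closed half-plane.
- Its boundary is the connected profile of $\mathcal C_1$, smooth except at $\mathcal C_2$, and possibly continued by horizons on which $r=0$.
- Both $g_2$ and $r$ are smooth up to the boundary, and $r>0$ away from the horizons.

The solutions of Ref. [6] are regular in this sense. Compactified extra dimensions and additional ridges are excluded.

We choose units in which $\alpha=1$. Since $\mu=r^3(1-|\nabla r|^2)$, a horizon requires $\mu=0$. For $\mu\ne0$, the profile must therefore exist for all $\tau\ge0$. It obeys

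$$r'^2=1-kr^2,\qquad r^5k(1-k)=\mu,\qquad r''=-\frac{k(3-k)}{2(2k-1)}\,r . \tag{26}$$

By Equations (12) and (16), $k$ cannot cross $0$, $1/2$ or $1$. Let $k_0$ and $v$ be the values of $k$ and $r'$ at the ridge. Since $k_0\ne0,1/2$, there are five cases.

**(i) $k_0<0$.** Here $\mu<0$ and $p<0$. Along $\Sigma$, the function $r$ decreases at the rate $\sqrt f>1$. This geodesic cannot meet the boundary again, because $\mathcal C_2$ is the only boundary point fixed by the reflection. It reaches the singularity $r=0$ at finite distance, so the solution is not regular.

**(ii) $0<k_0<1/2$.** Here $\mu>0$ and $r>r_*=(4\mu)^{1/5}$. The radius $r_*$ corresponds to $k=1/2$, where $\kappa$ diverges. We have $r''>0$, and $kr^2$ decreases from $r_*^2/2$ to zero as $r$ grows from $r_*$.

If $v\ge0$, the profile escapes to $r=\infty$. If $v<0$, it turns around and escapes precisely when $r_*^2/2>1$, that is, when $\mu>\sqrt2$. Otherwise it reaches $r_*$ at finite $\tau$. This includes the borderline $\mu=\sqrt2$, where $r'^2$ vanishes only as $\sqrt{r-r_*}$. We call the escaping solutions *bubble* solutions.

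**(iii) $1/2<k_0<1$.** Again $r>r_*>0$, but now $r''\le-r<-r_*$. The profile cannot exist for all $\tau\ge0$, so the solution is not regular.

**(iv) $k_0=1$.** Here $\mu=0$ and $r=\cos(\tau-\theta)$. The profile is a circular arc which meets the horizon orthogonally. These are the *flat* solutions of Ref. [6], with tension included.

**(v) $k_0>1$.** Here $\mu<0$ and

$$kr^2=\frac{r^2}{2}+\sqrt{\frac{r^4}{4}+\frac{|\mu|}{r}} .$$

This function diverges as $r\to0$ and as $r\to\infty$, and has a single critical point, at $k=3$. Hence $r(\tau)$ is periodic or constant, and stays away from the singularity. We call these solutions *corrugated*.

In the bubble, flat and corrugated cases, $f>0$ and $\chi'=kr/f>0$ along the profile, away from the horizon. The full boundary is therefore a graph $r=R(\chi)$, with $\chi$ not identified periodically. The region $r\ge R(\chi)$ is complete and free of singularities, and gives a regular solution with infinite transverse area.

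It is also the only regular solution with these data. The gradient lines of $r$ enter $S$ through the boundary and cannot return to it. They embed the region $r\ge R(\chi)$ in $S$ as a subset which is open and, being complete, closed.

### 5.2. The Allowed Hubble Factors

For $k_0>0$, Equations (11) and (26) give $|v|<1$, $k_0=H^2(1-v^2)$ and $\tan\theta=Hv/k_0$. Setting $\ell=\lambda/4M_6^4$, the remaining junction condition is

$$\ell-\frac{H^2}{m_5}=F(H,v)\equiv\arctan\frac{v}{H(1-v^2)}-2Hv . \tag{27}$$

The function $F$ is odd in $v$, tends to $\pi/2-2H$ as $v\to1$, and satisfies

$$\frac{\partial F}{\partial v}=\frac{H(1-v^2)(1-2k_0)}{v^2+H^2(1-v^2)^2}. \tag{28}$$

It is thus strictly decreasing in $v$ on the corrugated family and strictly increasing on the bubble family.

The corrugated family has $H>1$ and $|v|<\sqrt{1-H^{-2}}$. The endpoints of this interval are the flat solutions, at which $F=\pm\Gamma(H)$, where

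$$\Gamma(H)=2\sqrt{H^2-1}-\arctan\sqrt{H^2-1}.$$

For the bubble family, recall that $\mu=k_0(1-k_0)/H^5$. If $H\ge1/\sqrt2$, then $k_0<1/2$ implies $\mu<\sqrt2$, so negative $v$ is excluded. If $H<1/\sqrt2$, then $k_0<1/2$ automatically, and $\mu>\sqrt2$ is equivalent to

$$k_0>k_*\equiv\tfrac12\Big(1-\sqrt{1-4\sqrt2\,H^5}\Big).$$

Here $k_*<H^2$, because $(1-H^2)/H^3>\sqrt2$. The bubble family is therefore the interval $v_*<v<1$, with

$$v_*(H)=\begin{cases}-\sqrt{1-k_*/H^2}, & H<1/\sqrt2,\\[3pt] \sqrt{1-1/(2H^2)}, & H\ge1/\sqrt2 .\end{cases}$$

The monotonicity of $F$ now gives the full classification.

**Result 3.** *In units $\alpha=1$, the regular de Sitter solutions with tension $\lambda=4M_6^4\ell$ and Hubble factor $H>0$ are the following. Each family contains exactly one such solution if its condition holds, and none otherwise.*

| Family | Mass parameter | Condition |
|---|---|---|
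| Flat | $\mu=0$ | $H\ge1$ and $\lvert\ell-H^2/m_5\rvert=\Gamma(H)$ |
| Corrugated | $\mu<0$ | $H>1$ and $\lvert\ell-H^2/m_5\rvert<\Gamma(H)$ |
| Bubble | $\mu>0$ | $F(H,v_*)<\ell-H^2/m_5<\pi/2-2H$ |

### 5.3. Flatness, Self-Acceleration and Degravitation

The classification shows which conditions select the flat bulk. A corrugated solution contains points arbitrarily far from $\mathcal C_1$, but its curvature does not decay along the brane.

In a bubble solution, $\chi'\sim\mu/r^4$ and $r'\to1$, so $|\chi|$ is bounded by a finite value $\chi_\infty$. The sets $r\le\text{const}$ in $S$ are then compact, and the curvature decays in every direction. On the other hand, $f<1$, so every point of $S$ lies within a distance $\chi_\infty$ of the brane.

Therefore *a regular solution has a flat bulk if and only if its curvature decays at infinity and $S$ contains points arbitrarily far from $\mathcal C_1$.* Neither condition can be dropped. For $\lambda=0$, the two together imply Equation (5).

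Without these conditions, the self-accelerating solutions form a continuum. Equation (5) reads $\Gamma(H)/H^2=1/m_5$. With $w=\sqrt{H^2-1}$, the derivative of $\Gamma/H^2$ with respect to $w$ has the sign of $1-2w^2+2w\arctan w$. This expression decreases strictly from $1$ to $-\infty$, so $\Gamma/H^2$ has a single maximum. Hence *every $H$ between the two roots $H_\pm$ of Equation (5) is the Hubble factor of a corrugated solution with $\lambda=0$.*

Finally, consider $H<1/\sqrt2$, where only bubble solutions exist. As $H\to0$ we have $k_*\sim\sqrt2H^5$ and $v_*\to-1$, so $Hv_*/k_*\to-\infty$ and $F(H,v_*)\to-\pi/2$. For $|\ell|<\pi/2$, the bubble condition thus holds for all sufficiently small $H$. Conversely, Equation (28) gives $|\ell-H^2/m_5|<\pi/2-2H$ in this range, which forces $|\ell|<\pi/2$ if also $H<2m_5$. Restoring units, we obtain a sharp threshold:

- *If $|\lambda|<2\pi M_6^4$, every sufficiently small $H>0$ is realized by a regular solution whose curvature decays at infinity.*
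- *If $|\lambda|\ge2\pi M_6^4$, every regular de Sitter solution has $H\ge\min\big(2m_5,\ 2\sqrt2\,m_6/3\big)$.*

The first statement includes $\lambda=0$ for all $m_5$ and $m_6$, even when Equation (5) has no root. The second shows that, in this class, curving the bulk cannot make $H$ arbitrarily small beyond the maximum tension $2\pi M_6^4$ of the Minkowski solutions [19].

## 6. Conclusions

For non-resonant deficit angles, a de Sitter brane of pure tension forces an analytic, reflection-symmetric bulk to take the form of Equation (13) near the brane. In the diagonal setting of Ref. [10] this holds at every angle, so the time independence assumed there follows from the field equations for analytic solutions.

Flatness of the bulk does not follow, even when the curvature decays at infinity. The regular solutions form three families, whose Hubble factors are given exactly by Result 3. The previously known solutions are selected by also requiring the bulk to extend arbitrarily far from the codimension-1 brane.

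We have not addressed the stability of the new solutions, or rigidity at resonant angles outside the diagonal class. The convergence of the expansion for general solutions of Equation (25) also remains open.
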